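\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Alternating groups]{Alternating groups:\\ invariants of cross-ratios\\ and generic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain two results on the alternating group $A_n$, $n\geqslant 5$.

(1) For every odd $n$ and every ground field, the $A_n$-invariants of the field of cross-ratios of $n$ variables form a purely transcendental extension. Consequently, $A_n$ has a generic polynomial over $\mathbb Q$ with $n-3$ parameters. For $A_7$ this number is the least possible.

(2) Over $\mathbb C$, a generic polynomial with $n-3$ parameters also exists for every even $n$ with at least three nonzero binary digits.
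\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field, of any characteristic unless stated otherwise, and $x_1,\ldots,x_n$ are independent variables. Consider the fields
\[
E_n:=k(x_1,\ldots,x_n)\ \supset\ R_n:=k\Big(\frac{x_i-x_j}{x_l-x_j}\Big)\ \supset\
K_n:=k\Big(\frac{(x_i-x_j)(x_l-x_r)}{(x_l-x_j)(x_i-x_r)}\Big),
\]
where $i,j,l,r$ run over all distinct indices. The fields $R_n$ and $K_n$ consist of the invariants of the affine group and of ${\rm PGL}_2$, respectively, acting on all the variables at once. Thus $K_n$ is the function field of the moduli space $M_{0,n}$. It has transcendence degree $n-3$, and for $n\geqslant5$ the symmetric group $S_n$ acts on it faithfully.

Noether's problem for a subgroup $H$ of $S_n$ asks whether $E_n^H$ is rational over $k$. The {\it cross-ratio Noether problem}, studied by Hashimoto and Tsunogai \cite{HT1}, \cite{HT2}, asks the same about $K_n^H$. It is tied to the problem of describing all Galois extensions with group $H$ by one polynomial with as few parameters as possible; see \cite{JLY}, \cite{KM}. A positive answer gives $n-3$ parameters, which matches the upper bound of Buhler and Reichstein \cite{BR} for the essential dimension of $S_n$ and $A_n$.

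For $H=S_n$ and $k=\mathbb C$ the answer is positive, by the work of Katsylo and Bogomolov on binary forms \cite{Ka}, \cite{BK}. For $H=A_n$ the following is known.

\vskip 1mm

(a) For $n=5$, Noether's problem was solved by Maeda \cite{Ma}, and the cross-ratio problem over $\mathbb Q$ was solved in \cite{HT1}.

(b) Scavia \cite{Sc} considered, for $n=6$, the quadric
\[
\mathcal Q_n:=\{x_1+\cdots+x_n=x_1^2+\cdots+x_n^2=0\}\subset{\mathbf P}^{n-1}.
\]
He showed that $\mathbb C(\mathcal Q_6)^{A_6}$ is rational and that the generic $A_6$-twist of $\mathcal Q_6$ has a rational point. This yields a generic polynomial for $A_6$ over $\mathbb C$ with three parameters.

(c) Scavia, Tschinkel, and Zhang \cite{STZ} have recently proved that $E_n^{A_n}$ is rational for all $n$ and $k$. This gives generic polynomials with $n$ parameters. If ${\rm char}\,k$ does not divide $n$, their coordinates allow one to lower this number to $n-2$.

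\vskip 1mm

For odd $n$, the field $E_n^{A_n}$ is rational over $K_n^{A_n}$; see \cite{Re}. So (c) shows that $K_n^{A_n}$ becomes rational after three variables are adjoined. Such variables cannot be cancelled in general \cite{BCSS}, and, as far as we know, rationality of $K_n^{A_n}$ has not been established for any $n\geqslant7$, even over $\mathbb C$. We prove it for {\it all odd} $n$ and {\it all} fields.

\begin{theorem}[{\rm Rationality of the invariants of cross-ratios}]\label{main}
Let $n\geqslant5$ be odd. Then $K_n^{A_n}$ and $K_n^{S_n}$ are rational extensions of $k$ of transcendence degree $n-3$.
\end{theorem}

\begin{corollary}[{\rm Generic polynomials in odd degree}]\label{odd}
Let $n\geqslant5$ be odd and let $k$ be infinite. Then $A_n$ has a generic polynomial over $k$ of degree $n$ with $n-3$ parameters.
\end{corollary}

Together with a theorem of Duncan \cite{Du}, this gives

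\begin{corollary}\label{seven}
If ${\rm char}\,k=0$, then the least number of parameters of a generic polynomial for $A_7$ over $k$ is $4$.
\end{corollary}

Our method does not decide whether $K_n^{A_n}$ is rational for even $n$. However, if $k$ is algebraically closed, then for most even $n$ the quadric $\mathcal Q_n$ can take the place of $M_{0,n}$.

\begin{theorem}[{\rm Generic polynomials in even degree}]\label{even}
Let $n$ be an even number with at least three nonzero binary digits. Let $k$ be algebraically closed, of characteristic not dividing $n$. Then:
\begin{enumerate}[\rm(i)]
\item $k(\mathcal Q_n)^{A_n}$ is rational over $k$;
\item $A_n$ has a generic polynomial over $k$ of degree $n$ with $n-3$ parameters.
\end{enumerate}
\end{theorem}

In view of (b), over $\mathbb C$ the bound $n-3$ thus remains open only for the even numbers $n\geqslant8$ of the form $2^a$ or $2^a+2^b$.

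Theorem \ref{main} is deduced from the next two statements. In the second one, $A_{n-1}$ and $S_{n-1}$ are the stabilizers of $x_n$.

\begin{theorem}\label{aff}
For every $n\geqslant3$, the fields $R_n^{A_n}$ and $R_n^{S_n}$ are rational over $k$.
\end{theorem}

\begin{theorem}\label{swap}
For every odd $n\geqslant5$, there are $k$-isomorphisms
\[
K_n^{A_n}\simeq K_n^{A_{n-1}},\qquad K_n^{S_n}\simeq K_n^{S_{n-1}}.
\]
\end{theorem}

The proofs of Theorems \ref{even} and \ref{aff} use the Calogero--Moser matrix with zero momenta and a Pfaffian. The application of these objects to the invariants of $A_n$ is due to \cite{STZ}. We need a variant of their coordinates that is compatible with translations. The proof of Theorem \ref{swap} uses the pencils of polynomials of odd degree found by Mestre \cite{Me}, which Plans \cite{Pl} applied to relate Noether's problems for $A_n$ and $A_{n-1}$ over $\mathbb Q$. We show that these pencils define a ${\rm PGL}_2$-equivariant ruling in every characteristic. We then pass to invariants, without adjoining any variables, by means of the following general fact.

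\begin{lemma}\label{conic}
Let $F\subset F_2\subset F_1$ be fields, and let a group $\Gamma$ act by automorphisms on $F_1$, preserving $F$ and $F_2$. Suppose that
\begin{enumerate}[\rm(i)]
\item $F_1$ and $F_2$ are rational over $F$ of transcendence degree $1$;
\item the degree $[F_1:F_2]$ is odd.
\end{enumerate}
Then the fields $F_1^\Gamma$ and $F_2^\Gamma$ are isomorphic over $F^\Gamma$.
\end{lemma}

Section 2 contains the proofs of Theorems \ref{aff} and \ref{even}. The remaining statements are established in Section 3.

\vskip 3mm
\noindent{\it Terminology and notation}
\vskip 1mm

A field extension is {\it rational} if it is finitely generated and purely transcendental.

Let $H$ be a finite group and let $k$ be infinite. A monic separable polynomial $f\in k(t_1,\ldots,t_r)[z]$ with Galois group $H$ is a {\it generic polynomial with $r$ parameters} if every Galois extension with group $H$ of a field $K\supseteq k$ is the splitting field of a specialization of $f$ at a point of $K^r$. We shall use the following theorem of Kemper and Mattig \cite{KM}:

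\vskip 1mm
(KM) {\it Let $V$ be a linear representation of $H$ over $k$, and let $N$ be an $H$-stable field between $k$ and $k(V)$ on which $H$ acts faithfully. If $N^H=k(t_1,\ldots,t_r)$ with $t_1,\ldots,t_r$ algebraically independent, then every monic separable polynomial over $N^H$ with splitting field $N$ is generic.}
\vskip 1mm

We write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. The identity matrix is denoted by $I$, the column $(1,\ldots,1)^\top$ by $e$, and the adjugate of a matrix by $\adj$.

\section{Proofs of Theorems \ref{aff} and \ref{even}}

For the moment, let $x_1,\ldots,x_n$ be any distinct elements of an extension of $k$. Put
\begin{gather*}
X:={\rm diag}(x_1,\ldots,x_n),\qquad P(z):=\det(zI-X),\\
Y_{ii}:=0,\qquad Y_{ij}:=\frac1{x_i-x_j}\quad(i\neq j).
\end{gather*}
The matrix $Y$ is alternating, and
\begin{equation}\label{comm}
XY-YX=ee^\top-I.
\end{equation}
Its characteristic polynomial has the form
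\[
g(z):=\det(zI-Y)=z^\varepsilon q(z^2),\qquad q(u)=u^m+c_1u^{m-1}+\cdots+c_m.
\]
Put
\[
y:=\Pf(Y)\ \ \mbox{for even $n$},\qquad
y:=\Pf\begin{pmatrix}Y&e\\-e^\top&0\end{pmatrix}\ \ \mbox{for odd $n$}.
\]
A permutation of the $x_i$ preserves every $c_j$ and multiplies $y$ by its sign.

We check nonvanishing at the following points with coordinates in $\bar k[[\tau]]$:
\begin{equation}\label{test}
x_{2j-1}=\xi_j,\quad x_{2j}=\xi_j+\tau/w_j\quad(1\leqslant j\leqslant m),\qquad x_n=\xi_0\ \mbox{ if $n$ is odd}.
\end{equation}
Here the power series $\xi_j$ have distinct constant terms, and the constants $w_j\neq0$ have distinct squares. Modulo $\tau$, the matrix $\tau Y$ is block diagonal, with blocks $\left(\begin{smallmatrix}0&-w_j\\w_j&0\end{smallmatrix}\right)$ and, for odd $n$, one zero block. Its characteristic polynomial is $z^\varepsilon\prod(z^2+w_j^2)$, and $\tau^my\equiv\pm w_1\cdots w_m$. Hence, at the point \eqref{test}, and therefore also for independent variables,
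\begin{equation}\label{nonzero}
y\neq0,\quad\mbox{and $g$ is separable if ${\rm char}\,k\neq2$.}
\end{equation}

Suppose that ${\rm char}\,k\neq2$ and that $g$ is separable. For a root $\mu$ of $g$, let
\[
\Pi_\mu:=\adj(\mu I-Y)/g'(\mu)
\]
be the corresponding spectral projector of $Y$, and put $p_\mu:=\tr(X\Pi_\mu)$. Since $\Pi_\mu^\top=\Pi_{-\mu}$, we have $p_\mu=p_{-\mu}$. So there is a unique polynomial
\[
b(u)=b_0+b_1u+\cdots+b_{m-1}u^{m-1}
\]
such that $p_\mu=b(\mu^2)$ for all roots $\mu\neq0$. For odd $n$ there is also the element $p_0$; for even $n$ it is to be omitted from all lists below.

Part (i) of the next lemma is the classical self-duality of the Calogero--Moser system \cite{KKS}. Parts (ii) and (iii) are additive analogues of \cite[Props.\,3, 4]{STZ}.

\begin{lemma}\label{CM}
Let ${\rm char}\,k\neq2$ and let $g$ be separable. Then:
\begin{enumerate}[\rm(i)]
\item the vectors $v_\mu:=\Pi_\mu e$ satisfy $e^\top v_\mu=1$ and form a basis, in which the $(\mu,\nu)$ entry of $X$ is $p_\mu$ for $\mu=\nu$ and $1/(\nu-\mu)$ for $\mu\neq\nu$;
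\item the elements $c_1,\ldots,c_m,b_0,\ldots,b_{m-1},p_0$ generate the same field over $k$ as the coefficients of $P$;
\item $y^2=c_m\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiply \eqref{comm} by $\Pi_\mu$ and take the trace. As $\Pi_\mu$ commutes with $Y$, we get $e^\top\Pi_\mu e=\tr\Pi_\mu=1$. So the $v_\mu$ are nonzero and form an eigenbasis of $Y$. The diagonal entries of $X$ in this basis are the $p_\mu$. For $\mu\neq\nu$, apply \eqref{comm} to $v_\nu$ and then apply $\Pi_\mu$. This gives $(\nu-\mu)\Pi_\mu Xv_\nu=v_\mu$.

(ii) Let $L$ be the field generated by the listed elements, and let $L'$ be the field generated by the coefficients of $P$. The coefficients of $g(z)$ and of $\tr(X\adj(zI-Y))$ are symmetric in the $x_i$, so they lie in $L'$. Hence $p_\mu$ is the value at $\mu$ of a single element of $L'(z)$, and Lagrange interpolation gives $L\subseteq L'$.

Conversely, the matrix described in (i) has its entries in the splitting field of $g$ over $L$. The Galois group of this field permutes its rows and columns simultaneously, and so fixes its characteristic polynomial $P$. Thus $L'\subseteq L$.

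(iii) Separability of $g$ gives $c_m\neq0$. For even $n$ we have $y^2=\det Y=c_m$. For odd $n$ we have $\adj Y=c_m\Pi_0$, whence $y^2=e^\top(\adj Y)e=c_m$ by (i).
\end{proof}

Now let the $x_i$ be independent again. If ${\rm char}\,k\neq2$, then \eqref{nonzero} and Lemma \ref{CM} give
\begin{equation}\label{gen}
E_n^{A_n}=E_n^{S_n}(y)=k(c_1,\ldots,c_{m-1},y,b_0,\ldots,b_{m-1},p_0).
\end{equation}
There are $n$ generators here, so they are algebraically independent. The substitution $x_i\mapsto\lambda x_i+\beta$ replaces $Y$ by $\lambda^{-1}Y$ and preserves its spectral projectors. Therefore it acts by
\begin{equation}\label{weights}
\begin{gathered}
c_j\mapsto\lambda^{-2j}c_j,\qquad y\mapsto\lambda^{-m}y,\qquad b_j\mapsto\lambda^{2j+1}b_j\quad(j\geqslant1),\\
b_0\mapsto\lambda b_0+\beta,\qquad p_0\mapsto\lambda p_0+\beta.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{aff}}]\

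1. The affine group acts on the coefficients of $P$ by triangular affine transformations. Hence $R_n^{S_n}$ is rational by Miyata's theorem on triangular actions \cite{Mi}.

\vskip 1mm
2. Let ${\rm char}\,k\neq2$. By \eqref{gen} and \eqref{weights}, the translation invariants in $E_n^{A_n}$ are freely generated by $c_1,\ldots,c_{m-1},y,b_1,\ldots,b_{m-1}$ and, for odd $n$, by $p_0-b_0$. These generators are homogeneous. So $R_n^{A_n}$ is generated by the Laurent monomials of degree zero in them. These monomials form a free abelian group, and any basis of it freely generates $R_n^{A_n}$.

\vskip 1mm
3. Let ${\rm char}\,k=2$. Here we restrict the coordinates of \cite{STZ} to a cross-section for the translations. Put
\[
\pi:=\sum_{i<j}\frac{x_j}{x_i+x_j},\qquad\sigma:=\sum_{i<j}\frac1{x_i+x_j}.
\]
A transposition of two neighboring indices adds $1$ to $\pi$. The translation by $\beta$ fixes $\sigma$ and adds $\beta\sigma$ to $\pi$. Let $U\subset\mathbf A^n$ be the open set where the $x_i$ are distinct and $\sigma\neq0$, and let $\Sigma\subset U$ be defined by $\pi=0$. Then translation gives an isomorphism $\mathbf G_a\times\Sigma\to U$. In particular, $\Sigma$ is irreducible. It is stable under dilations, its stabilizer in $S_n$ is $A_n$, and
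\begin{equation}\label{slice}
R_n^{A_n}\simeq k(\Sigma)^{A_n\times\mathbf G_m}.
\end{equation}
The description of the stabilizer also shows that $k(\Sigma)^{A_n}$ is generated by the coefficients of $P$.

Put $M:=YX$ and $h(z):=\det(zI-M)$. The principal minors of $M$ of odd order vanish, so
\[
h(z)=z^\varepsilon(z^{2m}+c'_1z^{2m-2}+\cdots+c'_m),\qquad c'_1=\sum_{i<j}\frac{x_ix_j}{(x_i+x_j)^2}=\pi^2+\pi.
\]
Put $b'_j:=e^\top XM^{2j}e$ for $0\leqslant j<n-m$. The matrices $XM^{2j+1}$ are alternating, so $e^\top XM^{2j+1}e=0$. From \eqref{comm} we get
\begin{equation}\label{syl}
XM-(M-I)X=e\,(e^\top X).
\end{equation}

We claim that, at the generic point of $\Sigma$,
\begin{equation}\label{open}
e,Me,\ldots,M^{n-1}e\ \mbox{ is a basis, and $h(z)$ is prime to $h(z+1)$.}
\end{equation}
These conditions are open, so one point suffices. At $(\tau,\tau^2,\ldots,\tau^n)$ the order of $\pi$ in $\tau$ is positive and the order of $\sigma$ is $1-n$. Translation by $\pi/\sigma$, which has order at least $n$, gives a point of $\Sigma$ at which $x_j/x_i\equiv0\pmod\tau$ for all $i<j$. At this point $M$ reduces modulo $\tau$ to the strictly lower triangular matrix whose entries below the diagonal all equal $1$. For that matrix $e$ is a cyclic vector and the characteristic polynomial is $z^n$. This proves \eqref{open}.

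Let $L$ be the subfield of $k(\Sigma)^{A_n}$ generated by
\begin{equation}\label{gen2}
c'_2,\ldots,c'_m,\ b'_0,\ldots,b'_{n-m-1}.
\end{equation}
Since $c_1'=0$ on $\Sigma$, the coordinates of $M$, $e$, and $e^\top X$ in the basis \eqref{open} lie in $L$. The linear map $T\mapsto TM-(M-I)T$ is bijective, because $M$ and $M-I$ have no common eigenvalue. By \eqref{syl}, the matrix of $X$ in this basis is therefore defined over $L$. Hence so is $P$, and $L=k(\Sigma)^{A_n}$.

As $\dim\Sigma=n-1$, the $n-1$ elements \eqref{gen2} are algebraically independent. The $c'_j$ are homogeneous of degree $0$ and the $b'_j$ of degree $1$. So the field \eqref{slice} is freely generated by $c'_2,\ldots,c'_m$ and the ratios $b'_j/b'_0$, $j\geqslant1$.
\end{proof}

For Theorem \ref{even} we need a standard property of trace forms; cf.\;\cite{Se}.

\begin{lemma}\label{iso}
Let $k$ be algebraically closed with ${\rm char}\,k\neq2$, and let $L/K$ be a finite separable extension of fields containing $k$. If $[L:K]$ has at least three nonzero binary digits, then $\Tr a=\Tr a^2=0$ for some nonzero $a\in L$.
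\end{lemma}

\begin{proof}
Let $K'$ be the fixed field of a Sylow $2$-subgroup of the Galois group of the normal closure of $L/K$. Then $[K':K]$ is odd, and $L\otimes_KK'$ is a product of fields whose degrees over $K'$ are powers of $2$. There are at least three factors. On the $k$-span of their identity elements, the forms $\Tr a$ and $\Tr a^2$ have coefficients in $k$, so they have a common nontrivial zero. Thus the quadratic form $\Tr a^2$ on the kernel of $\Tr$ becomes isotropic over $K'$. By Springer's theorem on extensions of odd degree, it is isotropic over $K$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{even}}]\

1. We have $n=2m$, where $m\geqslant7$ also has at least three nonzero binary digits, and ${\rm char}\,k\nmid2m$. Let $\mathcal C$ be the affine cone over $\mathcal Q_n$. It is irreducible of dimension $n-2$.

The cone $\mathcal C$ contains a point of the form \eqref{test}. Indeed, modulo $\tau$ its equations become $\sum\xi_j=\sum\xi_j^2=0$. The $m$-th roots of unity form a nonsingular solution of this system, and Hensel's lemma lifts it. Thus Lemma \ref{CM} applies at the generic point of $\mathcal C$, and
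\begin{equation}\label{cone}
k(\mathcal C)^{A_n}=k(c_1,\ldots,c_{m-1},y,b_0,\ldots,b_{m-1}).
\end{equation}

Regard $b(u)$ as an element of the \'etale algebra of polynomials in $u$ modulo $q(u)$, where $c_m=y^2$. Let $\Tr$ be the trace of this algebra. By Lemma \ref{CM}(i), the equations $\tr X=\tr X^2=0$ take the form
\begin{equation}\label{quadric}
\Tr b=0,\qquad 2\Tr b^2=\delta,\qquad\mbox{where }\ \delta:=\sum_{\mu\neq\nu}\frac1{(\mu-\nu)^2}.
\end{equation}
Here $\delta$ is a homogeneous rational function of $c_1,\ldots,c_m$. It is nonzero, since it has a pole where two roots of $q$ meet.

Consider the open subset of the space with coordinates $c_1,\ldots,c_{m-1},y$ where $g$ is separable. The equations \eqref{quadric} define a hypersurface $Z$ in the vector bundle $\Tr b=0$ of rank $m-1$ over this set. Since $m\neq0$ in $k$, the form $\Tr b^2$ is nondegenerate on every fiber of this bundle. So all fibers of $Z$ are integral quadrics, and $Z$ is integral of dimension $n-2$. Comparing with \eqref{cone}, we get $k(\mathcal C)^{A_n}=k(Z)$.

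\vskip 1mm
2. The field $k(\mathcal Q_n)^{A_n}$ consists of the dilation invariants in $k(Z)$. By \eqref{weights}, it is the field of invariants of the involution
\[
y\mapsto(-1)^my,\qquad b\mapsto-b
\]
on the subvariety $c_1=1$ of $Z$.

If $m$ is even, the involution acts trivially on $k(c_2,\ldots,c_{m-1},y)$. Over this field, the quotient of the affine quadric \eqref{quadric} by $b\mapsto-b$ is birational to the projectivization of the space $\Tr b=0$.

If $m$ is odd, put $a:=yb$. The invariants then form the function field of the quadric
\[
\Tr a=0,\qquad2\Tr a^2=c_m\delta
\]
over $k(c_2,\ldots,c_m)$. By Lemma \ref{iso}, its smooth projective closure has a rational point at infinity, so it is rational over that field. In both cases (i) follows.

\vskip 1mm
3. For (ii) we argue as Scavia does for $n=6$. Let $A_n$ act diagonally on $\mathbf A^n\times\mathcal Q_n$. The field of invariants is the function field, over $E_n^{A_n}$, of the smooth projective quadric
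\[
\{[a]\mid a\in E_n^{A_{n-1}},\ \Tr a=\Tr a^2=0\},
\]
where the traces are taken down to $E_n^{A_n}$. By Lemma \ref{iso} this quadric is rational. Hence
\[
k(\mathcal Q_n)\subset k(\mathbf A^n\times\mathcal Q_n)=E_n(t_1,\ldots,t_{n-3})
\]
with $A_n$-invariant $t_i$. The field on the right is the function field of a linear representation of $A_n$. The simple group $A_n$ acts on $\mathcal Q_n$ nontrivially, hence faithfully. By (i) and (KM), the minimal polynomial of a primitive element of $k(\mathcal Q_n)^{A_{n-1}}$ over $k(\mathcal Q_n)^{A_n}$ is generic.
\end{proof}

\section{Proofs of Lemma \ref{conic}, Theorems \ref{swap} and \ref{main}, and the corollaries}

We recall two facts of Galois theory that hold for any group $\Gamma$ of automorphisms of a field $L$; see \cite[Chap.\,V]{Bou}. First, $L$ is separable over $L^\Gamma$. Second, every $\Gamma$-stable subfield $L'$ is linearly disjoint from $L^\Gamma$ over $L'^\Gamma$.

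\begin{proof}[Proof of Lemma {\rm\ref{conic}}]\

Put $F_0:=F^\Gamma$ and $L_i:=F_i^\Gamma$. By linear disjointness,
\[
[L_1:L_2]=[L_1F_2:F_2].
\]
This number divides $[F_1:F_2]$, so it is odd.

By L\"uroth's theorem, each compositum $L_iF$ is either $F$ or a rational extension of $F$ of transcendence degree $1$. Since $L_1/L_2$ is finite, the same alternative holds for both values of $i$. In the first case $L_1=L_2=F_0$, and there is nothing to prove.

In the second case, since $L_i$ and $F$ are linearly disjoint over $F_0$, the field $L_i$ is the function field of a regular projective curve $C_i$ over $F_0$. The curve obtained from $C_i$ by extending scalars to $F$ is integral, with function field $L_iF$. It is also regular, because $F/F_0$ is separable. So it is $\mathbf P^1_F$, and $C_i$ is a smooth conic over $F_0$.

The inclusion $L_2\subseteq L_1$ gives a morphism $C_1\to C_2$ of odd degree. Over any extension of $F_0$, a rational point of $C_1$ maps to one of $C_2$. Conversely, a rational point of $C_2$ pulls back to a divisor of odd degree on $C_1$, and a conic with such a divisor has a rational point. Thus each conic splits over the function field of the other.

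By the theorem of Witt and Amitsur \cite[Thm.\,5.4.1]{GS}, the kernel of ${\rm Br}\,F_0\to{\rm Br}\,F_0(C_i)$ is generated by the class of $C_i$, which has order at most $2$. Hence the two classes coincide, and $C_1\simeq C_2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{swap}}]\

The statement is preserved by extension of $k$, so we assume that $k$ is a prime field. Put $s:=x_1+\cdots+x_n$. Our aim is to find a ${\rm PGL}_2$-stable field $F$ such that
\begin{equation}\label{aim}
E_n^{A_n}=F(s),\qquad E_n^{A_{n-1}}=F(x_n).
\end{equation}

\vskip 1mm
1. We first define Mestre's pencil. The alternating matrix $Y$ has odd size, so it is singular. By \eqref{nonzero}, its bordering by $e$ is invertible. Hence the kernel of $Y$ is spanned by a unique vector $\kappa$ with $e^\top\kappa=1$. By Cramer's rule, the coordinates of $\kappa$ are polynomials with integer coefficients in the $Y_{ij}$ and $y^{-1}$, given by the same formulas in every characteristic. Define polynomials $Q,\widetilde P\in E_n^{S_n}[z]$ by
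\begin{equation}\label{Q}
\frac{Q(z)}{P(z)}=\sum_{i=1}^n\frac{\kappa_i^2}{z-x_i},\qquad\widetilde P:=P+sQ.
\end{equation}

\vskip 1mm
2. Let $k=\mathbb Q$, and put
\[
F_{\mathbb Q}:=\mathbb Q(c_1,\ldots,c_{m-1},y,b_0,\ldots,b_{m-1}).
\]
This field has transcendence degree $n-1$. By Lemma \ref{CM}(i) we have $s-p_0\in F_{\mathbb Q}$, so \eqref{gen} gives
\begin{equation}\label{overQ}
\mathbb Q(x_1,\ldots,x_n)^{A_n}=F_{\mathbb Q}(s).
\end{equation}

In the notation of Lemma \ref{CM}, $\kappa=v_0$. The projector $\Pi_0$ is symmetric of rank one and sends $e$ to $\kappa$, so $\Pi_0=\kappa\kappa^\top$. Therefore
\[
Q/P=\tr\big(\Pi_0(zI-X)^{-1}\big).
\]
This is the $(0,0)$ entry of $(zI-X)^{-1}$ in the basis $(v_\mu)$. So $Q$ is the minor of $zI-X$ in that basis obtained by deleting the row and column with index $0$. By Lemma \ref{CM}(i), this minor does not involve $p_0$. Hence $Q$ is monic of degree $n-1$ and lies in $F_{\mathbb Q}[z]$.

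Expanding $\det(zI-X)$ along the row with index $0$ shows that $P+p_0Q$ also lies in $F_{\mathbb Q}[z]$. Thus
\begin{equation}\label{coeff}
Q,\ \widetilde P\in F_{\mathbb Q}[z].
\end{equation}
For $k=\mathbb Q$ we take $F:=F_{\mathbb Q}$.

\vskip 1mm
3. Let $k=\mathbb F_p$, where $p=2$ is allowed. Consider the valuation of $\mathbb Q(x_1,\ldots,x_n)$ defined by the prime element $p$ of $\mathbb Z[x_1,\ldots,x_n]$. Its residue field is $E_n$. The residue field of its restriction to the field \eqref{overQ} is $E_n^{A_n}$, because invariant polynomials are linear combinations of orbit sums of monomials and so lift to characteristic zero.

Let $F\subseteq E_n^{A_n}$ be the residue field of $F_{\mathbb Q}$. Lifts of algebraically independent residues are algebraically independent, so $F$ has transcendence degree at most $n-1$ over $k$. By Part 1, the polynomials \eqref{coeff} reduce modulo $p$ to the polynomials \eqref{Q} over $k$. So again $Q$ is monic and $Q,\widetilde P\in F[z]$.

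Since $P=\widetilde P-sQ$, the field $F(s)$ contains $E_n^{S_n}$. Hence $s$ is transcendental over $F$. It follows that the valuation of a polynomial in $s$ over $F_{\mathbb Q}$ is the minimum of the valuations of its coefficients. The residue field of $F_{\mathbb Q}(s)$ is therefore $F(s)$; that is, $E_n^{A_n}=F(s)$.

\vskip 1mm
4. For every prime field $k$ we now have the first equality in \eqref{aim}, with $s$ transcendental over $F$ and $Q,\widetilde P\in F[z]$. The element $x_n$ has degree $n$ over $E_n^{S_n}$, so $Q(x_n)\neq0$. From $P(x_n)=0$ we obtain
\[
s=\widetilde P(x_n)/Q(x_n).
\]
Hence $E_n^{A_{n-1}}=E_n^{A_n}(x_n)=F(x_n)$, which is the second equality in \eqref{aim}.

Let $F'\subseteq F$ be the field generated by the coefficients of $Q$ and $\widetilde P$. The same two formulas for $P$ and $s$ give
\begin{equation}\label{aimS}
E_n^{S_n}=F'(s),\qquad E_n^{S_{n-1}}=F'(x_n).
\end{equation}
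Comparing transcendence degrees, we see that $F$ is the algebraic closure of $F'$ in $E_n^{A_n}$.

\vskip 1mm
5. We show that $\bar kF'$ is stable under ${\rm PGL}_2(\bar k)$. By Part 4, the same will then hold for $\bar kF$.

Regard $P$ and $Q$ as binary forms of degree $n$, and let $\Lambda(x)$ be the pencil that they span. Its reduced echelon basis is
\[
\widetilde P=z^n+0\cdot z^{n-1}+\cdots,\qquad Q=z^{n-1}+\cdots.
\]
So $F'$ is the function field of the image of the rational map $x\mapsto\Lambda(x)$ to the Grassmannian of pencils. It suffices to prove that this map is equivariant.

The form $P$ is equivariant up to a scalar. Thus, writing $\varphi_x$ for the rational function $Q/P$, we must check that $\varphi_{\gamma x}(\gamma z)$ is a linear combination of $1$ and $\varphi_x(z)$, with coefficients independent of $z$, for $\gamma$ in a generating set of ${\rm PGL}_2(\bar k)$.

If $\gamma$ is affine, it does not change $\kappa$, and the claim is clear. If $\gamma z=-1/z$, then $\gamma$ replaces $Y$ by $XYX$, and hence $\kappa$ by $\lambda X^{-1}\kappa$ for some $\lambda\in E_n^*$. Therefore
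\[
\varphi_{\gamma x}(\gamma z)=\lambda^2\sum_i\frac{\kappa_i^2}{x_i^2}\cdot\frac{zx_i}{z-x_i}
=\lambda^2\Big(\varphi_x(z)+\sum_i\frac{\kappa_i^2}{x_i}\Big),
\]
as required.

\vskip 1mm
6. Let $\Gamma$ be the group of automorphisms of $\bar k(x_1,\ldots,x_n)$ generated by ${\rm PGL}_2(\bar k)$ and ${\rm Gal}(\bar k/k)$. It commutes with $S_n$. Since $k$ is perfect, its field of invariants is $K_n$. By \eqref{aim} and Part 5, Lemma \ref{conic} applies to the tower
\[
\bar kF\ \subset\ \bar k(x_1,\ldots,x_n)^{A_n}\ \subset\ \bar k(x_1,\ldots,x_n)^{A_{n-1}},
\]
whose upper extension has the odd degree $n$. It gives a $k$-isomorphism $K_n^{A_n}\simeq K_n^{A_{n-1}}$. With $F'$ and \eqref{aimS} in place of $F$ and \eqref{aim}, it gives $K_n^{S_n}\simeq K_n^{S_{n-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]\

Moving $x_n$ to infinity identifies $K_n$ with $R_{n-1}$, equivariantly with respect to $S_{n-1}$. So Theorem \ref{swap} gives
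\[
K_n^{A_n}\simeq R_{n-1}^{A_{n-1}},\qquad K_n^{S_n}\simeq R_{n-1}^{S_{n-1}}.
\]
The fields on the right are rational over $k$ by Theorem \ref{aff}.
\end{proof}

\begin{proof}[Proofs of Corollaries {\rm\ref{odd}} and {\rm\ref{seven}}]\

By Theorem \ref{main}, we may apply (KM) to the subfield $K_n$ of $E_n$ and to the minimal polynomial of a primitive element of $K_n^{A_{n-1}}$ over $K_n^{A_n}$. This proves Corollary \ref{odd}.

The number of parameters of a generic polynomial is at least the essential dimension of the group \cite[Chap.\,8]{JLY}. In characteristic zero, the essential dimension of $A_7$ is $4$ by \cite{Du}. Together with Corollary \ref{odd} for $n=7$, this proves Corollary \ref{seven}.
\end{proof}

\end{document}
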